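\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}

\title[Outliers from strong convergence]{On deducing the outliers of a
polynomial in random matrices from strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a selfadjoint polynomial in two noncommuting indeterminates, let
$A_N$ be a Hermitian random matrix with finitely many spikes, and let $Y_N$ be
an independent matrix, either unitarily invariant or Wigner. Belinschi,
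Bercovici and Capitaine described the outlying eigenvalues of $P(A_N,Y_N)$ by
means of a matrix subordination function. We give a short proof of their
theorem, the same for both models. Its only probabilistic ingredient is strong
asymptotic freeness in the absence of spikes. The eigenvectors of the spikes are
placed in the range of a projection of small trace, and a norm inequality for
free variables then controls all the matrix entries that are needed. No
concentration inequality, cumulant expansion or Gaussian comparison is used. The
argument also yields the eigenvector formula for Wigner matrices and for
repeated spikes.
\end{abstract}

\maketitle

\section{Introduction}

Fix two compactly supported probability measures $\mu,\nu$ on $\R$ and a
selfadjoint polynomial $P$ in two noncommuting indeterminates. We are concerned
with the spectrum of $P(A_N,Y_N)$, where $A_N$ and $Y_N$ are independent
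Hermitian $N\times N$ random matrices of the following kind:
\begin{enumerate}
\item[(a)] almost surely, their empirical spectral measures tend to $\mu$ and
$\nu$;
\item[(b)] almost surely, their eigenvalues approach $\supp\mu$ and $\supp\nu$
uniformly, apart from $p$ fixed eigenvalues of $A_N$, called \emph{spikes};
\item[(c)] $Y_N$ has a unitarily invariant law, or it is a normalized Wigner
matrix.
\end{enumerate}
By a \emph{normalized Wigner matrix} we mean $N^{-1/2}[X_{ij}]_{i,j=1}^N$, where
the infinite Hermitian array $[X_{ij}]_{i,j\ge1}$ satisfies these conditions:
\begin{enumerate}
\item[(X1)] the variables $X_{ii}$, $\sqrt2\,\Re X_{ij}$, $\sqrt2\,\Im X_{ij}$
$(i<j)$ form an independent family, each with mean $0$ and variance $1$;
\item[(X2)] for some constant $K$ and some variable $Z$ with
$\mathbb E|Z|^4<\infty$, the inequality
$N^{-2}\sum_{i,j\le N}\mathbb P(|X_{ij}|>x)\le K\,\mathbb P(|Z|>x)$ holds once
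$x$ and $N$ exceed fixed thresholds;
\item[(X3)] $\sup_{i<j}\mathbb E|X_{ij}|^3<\infty$.
\end{enumerate}
In that case $\nu$ is the standard semicircular law.

Let $a,b$ be free random variables with distributions $\mu,\nu$. For $p=0$, the
eigenvalues of $P(A_N,Y_N)$ approach the spectrum of $P(a,b)$ uniformly, by the
strong convergence theorems of Collins and Male \cite{CM} and of Belinschi and
Capitaine \cite{BC}. For $p>0$ there may be outliers. Belinschi, Bercovici and
Capitaine \cite{BBC} found their positions and multiplicities in both models,
and the overlaps of their eigenvectors with those of the spikes in the invariant
model. The sum $A_N+Y_N$ had been treated in \cite{BBCF,CDMFF}.

Our aim is a simpler proof of the main theorems of \cite{BBC}. Most of the work
in that paper goes into finding the limit of a resolvent compressed to the
eigenvectors of the spikes. This is done with approximate subordination and
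concentration on the unitary group in one model, and with truncation, Poincar\'e
inequalities and a cumulant expansion in the other. We show that the limit
follows directly from the case $p=0$, which \cite{BBC} also takes as known.
Strong convergence says nothing about a single vector, but it does control the
compression to a subspace of dimension about $N/k$. We choose such a subspace
containing the eigenvectors of the spikes, and let $k\to\infty$.

The subject goes back to Baik, Ben Arous and P\'ech\'e \cite{BBP}, and several
parts of our argument are borrowed. The reduction to a determinant of fixed size
follows Benaych-Georges and Nadakuditi \cite{BGN}. Its linearized form, and the
device of moving the spikes into $\supp\mu$, come from \cite{BBC,BBCF}. Noiry
\cite{Noiry} studied outliers through vector states. C\'ebron, Dahlqvist and
Gabriel \cite{CDG} computed the limits of vector states on polynomials in
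unitarily invariant matrices, using the Weingarten calculus and concentration;
for that model their result covers the diagonal entries in our Proposition
\ref{compression}. For additive deformations, Au \cite{Au} and Geng, He, Liu and
Zou \cite{GHLZ} combine norm convergence with a separately proved isotropic law
for polynomials. Our passage from polynomials to resolvents is the one in
\cite{GHLZ}.

The norm inequality we use, Lemma \ref{small}, is a version of a classical
argument of Powers, Choi and Avitzour \cite{Powers,Choi,Avitzour}; see \cite{PV}
for sharp estimates of this type. Akemann, Wassermann and Weaver
\cite[Lemma 0.2]{AWW} used that argument to prove that a character of the
algebra of one generator extends to a unique state of a reduced free group
$C^*$-algebra, and Proposition \ref{compression} is a matrix counterpart of
their lemma. What appears to be new is the deduction of the isotropic limit from
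strong convergence itself.

\section{Notation and preliminaries on strong convergence}

In every $C^*$-probability space $(\mathcal A,\tau)$ below, $\tau$ is a faithful
tracial state. We write $\sigma(x)$ for the spectrum of $x$, and $E_A(S)$ for
the spectral projection of a Hermitian matrix $A$ on a set $S\subset\R$. Tuples
$x_N$ of Hermitian $N\times N$ matrices \emph{converge strongly} to a tuple $x$
in $(\mathcal A,\tau)$ if
\[
N^{-1}\operatorname{Tr}F(x_N)\to\tau(F(x))\quad\text{and}\quad
\|F(x_N)\|\to\|F(x)\|
\]
for every noncommutative polynomial $F$. The following facts are consequences of
the Weierstrass theorem \cite[Proposition 2.1]{CM}.
\begin{enumerate}
\item[(S1)] Single Hermitian matrices converge strongly to a variable with
distribution $\kappa$ (briefly, to $\kappa$) exactly when their empirical
spectral measures tend to $\kappa$ and every neighborhood of $\supp\kappa$
eventually contains their spectra.
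\item[(S2)] Strong convergence of a tuple passes to any tuple formed of
selfadjoint polynomials in it, or of real continuous functions of its members.
\end{enumerate}

We quote one result about random matrices. It involves no spikes.

\begin{thm}[\cite{CM,BC}]\label{strong}
Let $Y_N$ be either a unitarily invariant Hermitian random matrix that almost
surely converges strongly to $\nu$, or a normalized Wigner matrix, with $\nu$
the standard semicircular law. Let $K_N$ be a Hermitian random matrix,
independent of $Y_N$, that almost surely converges strongly to a deterministic
compactly supported measure $\kappa$. Then, almost surely, $(K_N,Y_N)$ converges
strongly to a free pair with distributions $\kappa$ and $\nu$.
\end{thm}

For the first case see \cite[Theorem 1.4 and the proof of Corollary 2.2]{CM},
and for the second see \cite[Theorem 1.2]{BC}. As in \cite{BBC}, one passes from
deterministic to random $K_N$ by conditioning \cite[Section 3]{Male}.
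Independence enters our proof only through this theorem.

\section{The two models}\label{models}

Let $\theta_1,\dots,\theta_p\in\R\setminus\supp\mu$ be fixed numbers, not
necessarily distinct. The assumptions on the Hermitian random matrix $A_N$,
$N\ge p$, are these:
\begin{enumerate}
\item[(A1)] its empirical spectral measure tends to $\mu$ almost surely;
\item[(A2)] its eigenvalues, listed with multiplicity, are
$\theta_1,\dots,\theta_p$ and $N-p$ others;
\item[(A3)] the largest distance from one of these $N-p$ eigenvalues to
$\supp\mu$ tends to $0$ almost surely.
\end{enumerate}
The matrix $Y_N$ is independent of $A_N$ and is of one of the two types in
Theorem \ref{strong}. We speak accordingly of the \emph{invariant model} and the
\emph{Wigner model}.

From now on, $(a,b)$ is a free selfadjoint pair with distributions $\mu,\nu$
that generates the $C^*$-probability space $(\mathcal A,\tau)$. For a fixed
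$P=P^*\in\C\langle X_1,X_2\rangle$ we put
\[
Z_N=P(A_N,Y_N),\qquad \Sigma=\sigma(P(a,b)).
\]
The set $\Sigma$ is a compact subset of $\R$, so $\C\setminus\Sigma$ is
connected.

\section{Linearization}

A \emph{linearization} of $P$ is a matrix polynomial
\[
L=\gamma_0\otimes1+\gamma_1\otimes X_1+\gamma_2\otimes X_2
=\begin{bmatrix}L_0&v^*\\ v&Q\end{bmatrix},
\qquad \gamma_j=\gamma_j^*\in M_n(\C),
\]
whose corner $Q$ is invertible in $M_{n-1}(\C\langle X_1,X_2\rangle)$ and which
satisfies $P=L_0-v^*Q^{-1}v$. When $n=1$ this means $L=P$. Every selfadjoint
polynomial has a linearization \cite{Anderson,BMS}, and those used in \cite{BBC}
are of this form. We fix any one of them.

Let $e_{1,1}$ be the first diagonal matrix unit of $M_n(\C)$. The Schur
complement of $-Q$ in $ze_{1,1}-L$ is $z-P$. Therefore, on evaluating at any
pair of selfadjoint operators, $ze_{1,1}-L$ is invertible whenever $z-P$ is, and
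\begin{equation}\label{schur}
(ze_{1,1}-L)^{-1}=
\begin{bmatrix}1\\-Q^{-1}v\end{bmatrix}(z-P)^{-1}
\begin{bmatrix}1&-v^*Q^{-1}\end{bmatrix}
-\begin{bmatrix}0&0\\0&Q^{-1}\end{bmatrix}.
\end{equation}
This applies to every nonreal $z$. Note that the $(1,1)$ entry of \eqref{schur}
is $(z-P)^{-1}$. On evaluating at a pair of matrices, we also have
\begin{equation}\label{schurdet}
\det(ze_{1,1}-L)=\det(-Q)\det(z-P),
\end{equation}
where $\det(-Q)$ is nonzero and does not depend on $z$.

\section{Subordination}

This section defines the functions that appear in the theorem. Call a polynomial
$W$ a \emph{centered word} if
\begin{equation}\label{word}
W=h_1(X_2)f_1(X_1)h_2(X_2)\cdots f_{r-1}(X_1)h_r(X_2),\qquad r\ge1,
\end{equation}
where $f_j,h_j$ are polynomials with $\int f_j\,d\mu=\int h_j\,d\nu=0$.
Splitting each factor of a monomial into its mean and a centered part, and using
induction on the number of factors, we see that $\C\langle X_1,X_2\rangle$ is
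spanned by
\begin{equation}\label{span}
X_1^l\quad\text{and}\quad X_1^lWX_1^{l'},\qquad
l,l'\ge0,\quad W\text{ a centered word}.
\end{equation}

Let $\mathcal E$ be the trace-preserving conditional expectation onto the von
Neumann algebra of $a$. Freeness gives $\tau(f(a)W(a,b))=0$ for every polynomial
$f$, so $\mathcal E(W(a,b))=0$. It follows that $\mathcal E$ maps $\mathcal A$
onto $C^*(a)=C(\supp\mu)$. Fix a point $s\in\supp\mu$ for the rest of the paper.
Then $\varphi(x)=(\mathcal Ex)(s)$ is a state on $\mathcal A$, and
\begin{equation}\label{phi}
\varphi(a^l)=s^l,\qquad \varphi(a^lW(a,b)a^{l'})=0.
\end{equation}

For $\beta\in M_n(\C)$, write
$R(\beta)=(\beta\otimes1-\gamma_1\otimes a-\gamma_2\otimes b)^{-1}$ when the
inverse exists. The elements $\gamma_1\otimes a$ and $\gamma_2\otimes b$ are
free over $M_n(\C)$ \cite{NSS}. By Voiculescu's subordination theorem
\cite{V2000}, there is an analytic self-map $\omega$ of
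$\{\beta\in M_n(\C):\Im\beta>0\}$ such that
\begin{equation}\label{sub}
(\id\otimes\mathcal E)[R(\beta)]
=(\omega(\beta)\otimes1-\gamma_1\otimes a)^{-1}.
\end{equation}
When $b$ is standard semicircular, it is given by the familiar formula (see, for
instance, \cite{BC})
\begin{equation}\label{semi}
\omega(\beta)=\beta-\gamma_2\,(\id\otimes\tau)[R(\beta)]\,\gamma_2.
\end{equation}
We need \eqref{sub} and \eqref{semi} only to express the answer in terms of
$\omega$. The proof itself works with
\begin{align*}
g(z)&=(\id\otimes\varphi)\big[(ze_{1,1}-L(a,b))^{-1}\big],\\
D_j(z)&=\det\big(I_n-(\theta_j-s)\gamma_1g(z)\big),\qquad j=1,\dots,p.
\end{align*}
By \eqref{schur}, these functions are analytic on $\C\setminus\Sigma$. Also
$g(\bar z)=g(z)^*$.

\begin{lemma}\label{nonzero}
The functions $\det g$ and $D_j$ have no zeros in $\C\setminus\R$.
\end{lemma}

\begin{proof}
Let $a,b$ act on the GNS space $\mathcal H$ of $\varphi$, with cyclic vector
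$\xi$. Define $J\colon\C^n\to\C^n\otimes\mathcal H$ by $Jx=x\otimes\xi$. Fix
$z\notin\R$ and put $\Lambda=ze_{1,1}-L(a,b)$, so that $g(z)=J^*\Lambda^{-1}J$.
For $x\ne0$, the vector $\eta=\Lambda^{-1}Jx$ is nonzero, and
\[
\Lambda\eta=Jx,\qquad J^*\eta=g(z)x.
\]
If $g(z)x=0$, then $\eta$ lies in $\C^n\otimes\xi^\perp$ and $\Lambda\eta$ is
orthogonal to that space. Since $L$ is affine, $\eta$ is annihilated by
$ze_{1,1}-L(a',b')$, where $a',b'$ are the compressions of $a,b$ to $\xi^\perp$.
If instead $(\theta_j-s)\gamma_1g(z)x=x$, then $\eta$ is annihilated by
\[
\Lambda-(\theta_j-s)J\gamma_1J^*=ze_{1,1}-L\big(a+(\theta_j-s)\xi\xi^*,b\big).
\]
Both conclusions contradict \eqref{schur}, because in both $L$ is evaluated at
selfadjoint operators.
\end{proof}

The zeros of $\det g$ and $D_j$ are thus isolated in $\C\setminus\Sigma$, and
\begin{equation}\label{u}
u(z)=s\gamma_1+g(z)^{-1}
\end{equation}
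is meromorphic there. Evaluating \eqref{sub} at $s$ gives
$\omega(\beta)=s\gamma_1+((\id\otimes\varphi)[R(\beta)])^{-1}$. Consequently
\begin{equation}\label{boundary}
u(z)=\lim_{y\downarrow0}\omega(ze_{1,1}-\gamma_0+iyI_n),\qquad\Im z>0.
\end{equation}
So $u$ does not depend on $s$, and it is the meromorphic function
$\omega(ze_{1,1}-\gamma_0)$ of \cite{BBC}. From \eqref{u} we obtain
\begin{equation}\label{factor}
u-\theta_j\gamma_1=\big(I_n-(\theta_j-s)\gamma_1g\big)g^{-1}.
\end{equation}
Following \cite{BBC}, set
\[
H_j(z)=\det\big[(\theta_j\gamma_1+iI_n)(u(z)+iI_n)^{-1}-I_n\big].
\]

\begin{lemma}\label{orders}
Let $t\in\R\setminus\Sigma$. Then $H_j$ extends analytically to $t$, and it
vanishes there to the same order as $D_j$. If $u$ is analytic at $t$, this is
also the order of vanishing of $\det(\theta_j\gamma_1-u)$. If $b$ is standard
semicircular, $u$ is analytic on all of $\C\setminus\Sigma$.
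\end{lemma}

\begin{proof}
Put $M=I_n+(s\gamma_1+iI_n)g$, so that $u+iI_n=Mg^{-1}$. Suppose that $M(t)x=0$.
As $g(t)$ is Hermitian,
\[
0=\Im\langle M(t)x,g(t)x\rangle=\|g(t)x\|^2,
\]
and then $x=M(t)x=0$. Thus $M(t)$ is invertible. By \eqref{factor},
\[
H_j=\frac{\det(\theta_j\gamma_1-u)}{\det(u+iI_n)}=(-1)^n\frac{D_j}{\det M}
\]
near $t$, which gives the first assertion. If $u$ is analytic at $t$, then
$u(t)$ is Hermitian and $\det(u(t)+iI_n)\ne0$, which gives the second. In the
semicircular case, \eqref{semi} and \eqref{boundary} show that
\[
u(z)=ze_{1,1}-\gamma_0
-\gamma_2\,(\id\otimes\tau)\big[(ze_{1,1}-L(a,b))^{-1}\big]\,\gamma_2
\]
for $\Im z>0$, and the right side is analytic on $\C\setminus\Sigma$.
\end{proof}

\section{Main result and examples}

For $t\in\R\setminus\Sigma$, let $m(t)\ge0$ be the order of $t$ as a zero of
$H_1\cdots H_p$.

\begin{thm}\label{main}
Consider either model of Section \ref{models}, and let $t\in\R\setminus\Sigma$.
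The limits
\[
\mathcal C_j(t)=\lim_{z\to t}(z-t)\big[(u(z)-\theta_j\gamma_1)^{-1}\big]_{1,1},
\qquad j=1,\dots,p,
\]
exist, and $\mathcal C_j(t)=0$ if $H_j(t)\ne0$. There is $\delta_0>0$ such that,
almost surely, the following statements hold for all $\delta\in(0,\delta_0)$.
\begin{enumerate}
\item For large $N$, the number of eigenvalues of $Z_N$ in
$(t-\delta,t+\delta)$, counted with multiplicity, equals $m(t)$.
\item For $j=1,\dots,p$,
\[
\lim_{N\to\infty}\big\|E_{A_N}(\{\theta_j\})
\big[E_{Z_N}((t-\delta,t+\delta))-\mathcal C_j(t)I_N\big]
E_{A_N}(\{\theta_j\})\big\|=0.
\]
\end{enumerate}
In the Wigner model, $m(t)$ is also the order of $t$ as a zero of
$\prod_{j=1}^p\det(\theta_j\gamma_1-u)$.
\end{thm}

Since $\|Z_N\|$ is almost surely bounded, (1) and compactness show that every
neighborhood of $\Sigma\cup\{t:m(t)>0\}$ almost surely contains $\sigma(Z_N)$
for large $N$.

\begin{rem}
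Part (1) is \cite[Theorem 6.1(1) and Theorem 6.3]{BBC}. Part (2) is
\cite[Theorem 6.1(2)]{BBC}, which is stated there for the invariant model with
distinct spikes. That statement fixes an index $j_0$ with $H_{j_0}(t)=0$ and has
$\delta_{j,j_0}\mathcal C_j(t)$ in place of $\mathcal C_j(t)$. The two versions
agree when $j_0$ is the only such index, and this is how the statement in
\cite{BBC} should be read: the Kronecker symbol has to be dropped when several
spikes produce the same outlier. For example, if $P=X_1^2$ and
$A_N=\diag(1,-1,0,\dots,0)$, then both overlaps at $t=1$ are equal to $1$.
\end{rem}

For a second example, take $P=L=X_1+X_2$ and $n=1$. Then $u$ is the scalar
subordination function of $\mu\boxplus\nu$, and $H_j=(\theta_j-u)/(u+i)$. The
outliers are the solutions $t\notin\Sigma$ of $u(t)=\theta_j$, and the overlap
at such a point is $1/u'(t)$, in agreement with \cite{BBCF}.

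\section{Outline of the proof}\label{outline}

Choose an orthonormal eigenbasis $\xi_1,\dots,\xi_N$ of $A_N$, depending
measurably on $A_N$. We order it so that $A_N\xi_j=\theta_j\xi_j$ for $j\le p$
and the eigenvalues of $\xi_{p+1},\dots,\xi_N$ are nondecreasing. Let
$V_N\colon\C^p\to\C^N$ be the isometry with columns $\xi_1,\dots,\xi_p$, and put
\[
\Theta=\diag(\theta_1,\dots,\theta_p),\qquad C_N=A_N-V_N(\Theta-sI_p)V_N^*.
\]
Thus $C_N$ is $A_N$ with each spike replaced by $s$, and $C_NV_N=sV_N$. By (S1)
and Theorem \ref{strong}, $(C_N,Y_N)$ almost surely converges strongly to
$(a,b)$.

In Section \ref{compressions} we show that compression by $V_N$ converges to the
state $\varphi$, first on polynomials and then on resolvents. In Section
\ref{conclusion} the spikes are put back. Rouch\'e's theorem then counts the
outliers, and a contour integral gives the overlaps.

\section{Compressions to the spike eigenvectors}\label{compressions}

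\begin{lemma}\label{small}
Let $\mathcal A_1,\mathcal A_2$ be free unital $C^*$-subalgebras of a
$C^*$-probability space with trace $\tau$, and let $q\in\mathcal A_1$ be a
projection. Let $w=b_1a_1b_2\cdots a_{r-1}b_r$, $r\ge1$, where all the factors
$a_j\in\mathcal A_1$ and $b_j\in\mathcal A_2$ have trace zero. Then
\[
\|qwq\|\le2\,\tau(q)^{1/2}\,\|w\|.
\]
\end{lemma}

\begin{proof}
The algebra generated by $\mathcal A_1$ and $\mathcal A_2$ acts isometrically on
its $L^2$ space by left multiplication. By freeness, that space is
$\C1\oplus\mathcal H_1\oplus\mathcal H_2$, where $\mathcal H_j$ is the closed
span of the alternating products of centered elements whose leftmost factor is
in $\mathcal A_j$. Let $\Pi$ be the projection onto $\C1\oplus\mathcal H_2$.

The element $q-\tau(q)$ maps $\C1\oplus\mathcal H_2$ into $\mathcal H_1$. Hence
$\Pi q\Pi=\tau(q)\Pi$, and so $\|q\Pi\|=\|\Pi q\|=\tau(q)^{1/2}$. The element
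$w$ maps $\mathcal H_1$ into $\mathcal H_2$. Hence $w(1-\Pi)=\Pi w(1-\Pi)$, and
\[
qwq=qw(\Pi q)+(q\Pi)w(1-\Pi)q.
\]
Each summand has norm at most $\tau(q)^{1/2}\|w\|$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{compression}
Almost surely, for every $F\in\C\langle X_1,X_2\rangle$,
\[
\lim_{N\to\infty}V_N^*F(C_N,Y_N)V_N=\varphi(F(a,b))\,I_p.
\]
\end{prop}

\begin{proof}
In view of \eqref{span}, \eqref{phi} and $C_NV_N=sV_N$, it is enough to prove
that almost surely $V_N^*W(C_N,Y_N)V_N\to0$ for every centered word $W$.

Fix an integer $k\ge2$. Let $q_N$ be the projection onto the span of
$\xi_1,\dots,\xi_p$ and of all $\xi_j$ with $j$ divisible by $k$. Then
$q_NV_N=V_N$, and $q_N$ commutes with $C_N$. Choose $\rho$ with
$\supp\mu\subset(-\rho,\rho)$, and encode both $C_N$ and $q_N$ in the single
matrix
\[
K_N=C_N+3\rho\,q_N.
\]
This matrix is a function of $A_N$, so it is independent of $Y_N$.

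Suppose that $d$ of the eigenvalues of $C_N$ lie in a given half-line. By the
ordering of the basis, the number of these that are selected by $q_N$ differs
from $d/k$ by at most $p+1$. Thus the empirical spectral measure of $K_N$ tends
almost surely to
\[
\kappa=(1-1/k)\,\mu+(1/k)\,\mu',
\]
where $\mu'$ is the translate of $\mu$ by $3\rho$. By (A3), the eigenvalues of
$K_N$ approach $\supp\mu\cup\supp\mu'=\supp\kappa$ uniformly. So (S1) and
Theorem \ref{strong} apply: almost surely, $(K_N,Y_N)$ converges strongly to a
free pair $(x,b')$ with distributions $\kappa$ and $\nu$.

Let $\chi$ be a real continuous function equal to $0$ on $[-\rho,\rho]$ and to
$1$ on $[2\rho,4\rho]$. For large $N$ we have $q_N=\chi(K_N)$ and
$C_N=K_N-3\rho\chi(K_N)$. By (S2), $(q_N,C_N,Y_N)$ converges strongly to
$(q,a',b')$, where
\[
q=\chi(x),\qquad a'=x-3\rho\chi(x).
\]
Here $q$ is a projection of trace $1/k$, the variable $a'$ has distribution
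$\mu$, and both belong to $C^*(x)$, which is free from $C^*(b')$. For $W$ as in
\eqref{word}, Lemma \ref{small} now gives
\begin{align*}
\limsup_{N\to\infty}\|V_N^*W(C_N,Y_N)V_N\|
&\le\lim_{N\to\infty}\|q_NW(C_N,Y_N)q_N\|=\|qW(a',b')q\|\\
&\le\frac2{\sqrt k}\prod_{j=1}^{r-1}\max_{\supp\mu}|f_j|\,
\prod_{j=1}^{r}\max_{\supp\nu}|h_j|.
\end{align*}
The exceptional null set depends on $k$ but not on $W$. Discard the union of
these countably many null sets and let $k\to\infty$.
\end{proof}

From here on the argument is deterministic. We fix an outcome, in an event of
probability one, for which (A3) and the conclusion of Proposition
\ref{compression} hold and $(C_N,Y_N)$ converges strongly to $(a,b)$. Set
\[
J_N=I_n\otimes V_N,\qquad \Lambda_N(z)=ze_{1,1}-L(C_N,Y_N),\qquad
G_N(z)=J_N^*\Lambda_N(z)^{-1}J_N.
\]

\begin{cor}\label{resolvent}
Let $\Delta\subset\C\setminus\Sigma$ be compact. For large $N$, the set $\Delta$
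contains no eigenvalue of $P(C_N,Y_N)$, and $G_N\to g\otimes I_p$ uniformly on
$\Delta$.
\end{cor}

\begin{proof}
Choose a compact neighborhood $S$ of $\Sigma$ in $\R$ that is disjoint from
$\Delta$. By (S1) and (S2), $S$ contains $\sigma(P(C_N,Y_N))$ for large $N$. By
\eqref{schur}, each entry of $(ze_{1,1}-L)^{-1}$ has the form
$F_1(z-P)^{-1}F_2+F_3$, with polynomials $F_1,F_2,F_3$ that do not depend on
$z$. Proposition \ref{compression} takes care of $F_3$. For the other term,
consider the linear maps $T_N\colon C(S)\to M_p(\C)$ given by
\[
T_N(f)=V_N^*\,(F_1f(P)F_2)(C_N,Y_N)\,V_N
-\varphi\big((F_1f(P)F_2)(a,b)\big)I_p.
\]
They are uniformly bounded, and by Proposition \ref{compression} they tend to
$0$ on polynomials, which are dense in $C(S)$. Hence $T_N\to0$ uniformly on
compact subsets of $C(S)$. The functions $x\mapsto(z-x)^{-1}$, $z\in\Delta$,
form such a subset.
\end{proof}

\section{Eigenvalues and eigenvectors}\label{conclusion}

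\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orders}, $m(t)$ is the order of $t$ as a zero of
$D=D_1\cdots D_p$. The same lemma gives the assertion about the Wigner model. By
Lemma \ref{nonzero}, we can choose $\delta_0>0$ so that the disk
$|z-t|<\delta_0$ is disjoint from $\Sigma$ and $D$ has no zero in it except
possibly $t$. Let $0<\delta<\delta_0$. With
$\Gamma=\gamma_1\otimes(\Theta-sI_p)$, we have
\[
\widetilde\Lambda_N(z):=ze_{1,1}-L(A_N,Y_N)=\Lambda_N(z)-J_N\Gamma J_N^*.
\]
Corollary \ref{resolvent} shows that, uniformly for $|z-t|\le\delta$,
\begin{equation}\label{limit}
I_{np}-\Gamma G_N(z)\longrightarrow
\bigoplus_{j=1}^p\big(I_n-(\theta_j-s)\gamma_1g(z)\big).
\end{equation}
The determinant of the limit is $D(z)$.

(1) The identity $\det(I-XY)=\det(I-YX)$ and \eqref{schurdet} give
\[
\det(I_{np}-\Gamma G_N(z))
=\frac{\det\widetilde\Lambda_N(z)}{\det\Lambda_N(z)}
=c_N\,\frac{\det(z-Z_N)}{\det(z-P(C_N,Y_N))},
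\]
with a constant $c_N\ne0$. For large $N$ the last denominator has no zero in the
disk $|z-t|\le\delta$. By \eqref{limit} and Rouch\'e's theorem, $\det(z-Z_N)$
then has no zero on the circle $|z-t|=\delta$ and exactly $m(t)$ zeros inside
it. Since $Z_N$ is Hermitian, this is (1).

(2) On that circle, $\widetilde\Lambda_N$ and $I_{np}-\Gamma G_N$ are invertible
for large $N$, and so is the limit in \eqref{limit}. From
$\widetilde\Lambda_N\Lambda_N^{-1}J_N=J_N(I_{np}-\Gamma G_N)$ we get
\[
J_N^*\widetilde\Lambda_N^{-1}J_N=G_N(I_{np}-\Gamma G_N)^{-1}
\longrightarrow\bigoplus_{j=1}^p g\big(I_n-(\theta_j-s)\gamma_1g\big)^{-1},
\]
uniformly on the circle. By \eqref{factor}, the $j$th summand is
$(u-\theta_j\gamma_1)^{-1}$. Denote its $(1,1)$ entry by $\psi_j$. This function
is meromorphic on the disk $|z-t|<\delta_0$. Its only possible pole there is
$t$, and it has none if $D_j(t)\ne0$. Taking $(1,1)$ entries with respect to the
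factor $M_n(\C)$ and using \eqref{schur}, we find that
\begin{equation}\label{corner}
V_N^*(z-Z_N)^{-1}V_N\longrightarrow\diag(\psi_1(z),\dots,\psi_p(z))
\end{equation}
uniformly for $|z-t|=\delta$.

Since $\delta$ was arbitrary, \eqref{corner} implies $|\psi_j(t+iy)|\le1/y$ for
$0<y<\delta_0$. The pole of $\psi_j$ at $t$ is therefore at most simple. Thus
$\mathcal C_j(t)$ exists and is the residue of $\psi_j$ at $t$. It vanishes if
$D_j(t)\ne0$, that is, if $H_j(t)\ne0$. Integrating \eqref{corner} around the
circle yields
\[
V_N^*E_{Z_N}((t-\delta,t+\delta))V_N\longrightarrow
\diag(\mathcal C_1(t),\dots,\mathcal C_p(t)).
\]
By (A3), $E_{A_N}(\{\theta_j\})=V_NE_\Theta(\{\theta_j\})V_N^*$ for large $N$.
As equal spikes have equal residues, (2) follows.
\end{proof}

\begin{rem}
The law of $Y_N$ was used only through Theorem \ref{strong}. Parts (1) and (2)
of Theorem \ref{main} therefore hold for every ensemble that satisfies the
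conclusion of that theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AWW} C. Akemann, S. Wassermann and N. Weaver, \emph{Pure states on free
group $C^*$-algebras}, arXiv:0705.1182.

\bibitem{Anderson} G. W. Anderson, \emph{Convergence of the largest singular
value of a polynomial in independent Wigner matrices}, Ann. Probab. \textbf{41}
(2013), 2103--2181.

\bibitem{Au} B. Au, \emph{BBP phenomena for deformed random band matrices},
arXiv:2304.13047.

\bibitem{Avitzour} D. Avitzour, \emph{Free products of $C^*$-algebras}, Trans.
Amer. Math. Soc. \textbf{271} (1982), 423--435.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, \emph{Phase transition of
the largest eigenvalue for nonnull complex sample covariance matrices}, Ann.
Probab. \textbf{33} (2005), 1643--1697.

\bibitem{BBC} S. T. Belinschi, H. Bercovici and M. Capitaine, \emph{On the
outlying eigenvalues of a polynomial in large independent random matrices},
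arXiv:1703.08102.

\bibitem{BBCF} S. T. Belinschi, H. Bercovici, M. Capitaine and M. F\'evrier,
\emph{Outliers in the spectrum of large deformed unitarily invariant models},
Ann. Probab. \textbf{45} (2017), 3571--3625.

\bibitem{BC} S. T. Belinschi and M. Capitaine, \emph{Spectral properties of
polynomials in independent Wigner and deterministic matrices}, J. Funct. Anal.
\textbf{273} (2017), 3901--3963.

\bibitem{BMS} S. T. Belinschi, T. Mai and R. Speicher, \emph{Analytic
subordination theory of operator-valued free additive convolution and the
solution of a general random matrix problem}, J. Reine Angew. Math. \textbf{732}
(2017), 21--53.

\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi, \emph{The eigenvalues and
eigenvectors of finite, low rank perturbations of large random matrices}, Adv.
Math. \textbf{227} (2011), 494--521.

\bibitem{CDMFF} M. Capitaine, C. Donati-Martin, D. F\'eral and M. F\'evrier,
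\emph{Free convolution with a semicircular distribution and eigenvalues of
spiked deformations of Wigner matrices}, Electron. J. Probab. \textbf{16}
(2011), 1750--1792.

\bibitem{CDG} G. C\'ebron, A. Dahlqvist and F. Gabriel, \emph{Freeness of type
$B$ and conditional freeness for random matrices}, arXiv:2205.01926.

\bibitem{Choi} M.-D. Choi, \emph{A simple $C^*$-algebra generated by two
finite-order unitaries}, Canad. J. Math. \textbf{31} (1979), 867--880.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of
Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47}
(2014), 147--163.

\bibitem{GHLZ} R. Geng, Z. He, D.-Z. Liu and G. Zou, \emph{BBP transition for
deformed inhomogeneous random matrices}, arXiv:2610.24796.

\bibitem{Male} C. Male, \emph{The norm of polynomials in large random and
deterministic matrices}, with an appendix by D. Shlyakhtenko, Probab. Theory
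Related Fields \textbf{154} (2012), 477--532.

\bibitem{NSS} A. Nica, D. Shlyakhtenko and R. Speicher, \emph{Operator-valued
distributions. I. Characterizations of freeness}, Int. Math. Res. Not. (2002),
no. 29, 1509--1538.

\bibitem{Noiry} N. Noiry, \emph{Spectral measures of spiked random matrices}, J.
Theoret. Probab. \textbf{34} (2021), 923--952.

\bibitem{PV} S. Popa and S. Vaes, \emph{On the optimal paving over MASAs in von
Neumann algebras}, arXiv:1507.01072.

\bibitem{Powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated
with the free group on two generators}, Duke Math. J. \textbf{42} (1975),
151--156.

\bibitem{V2000} D. Voiculescu, \emph{The coalgebra of the free difference
quotient and free probability}, Int. Math. Res. Not. (2000), no. 2, 79--106.

\end{thebibliography}
\end{document}
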